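\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathcal{P}}
\def\KK{\mathcal{K}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Restrictions of Besov functions to submanifolds]{On restrictions of Besov functions to planes and submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

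\begin{abstract}
When $p<q$, the restrictions of a function $f\in B_{p,q}^s(\R^N)$ to almost all $d$-planes of a fixed direction may fail to belong to $B_{p,\infty}^s$. We show that, for a single continuous $f$, this failure can occur on every open piece of every smooth $d$-dimensional submanifold. More generally, for $r\leq p$, we determine exactly when the restrictions of functions of $B_{p,q}^s(\R^N)$ to almost all polynomial graphs of degree at most $k$ belong locally to the space of generalized smoothness $B_{r,u}^{(s,\Psi)}$. If they do not, one function fails on all such graphs. The corresponding threshold for arbitrary smooth submanifolds is found as well. In particular, the restrictions to almost all affine $d$-planes belong locally to $B_{r,q}^s$, with no loss of smoothness, if and only if $q\leq(d+1)p$ and $\frac Np-\frac{N-d}{q}\leq\frac dr$.
\end{abstract}

\subjclass[2020]{46E35, 44A12}
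\keywords{Besov spaces, restrictions to submanifolds, generalized smoothness, $k$-plane transforms.}

\maketitle
\tableofcontents

\section{Introduction}

Let $1\leq d<N$ and $n:=N-d$. This paper deals with the following problem:
\begin{center}
\emph{on which $d$-dimensional submanifolds does $f\in B_{p,q}^s(\R^N)$ keep its smoothness?}
\end{center}
We always assume that $s>\sigma_p:=N(\frac1p-1)_+$, so that the elements of $B_{p,q}^s(\R^N)$ are locally integrable functions.

For the parallel planes $\R^d\times\{y\}$ the answer is known. If $q\leq p$, then $f(\cdot,y)\in B_{p,q}^s(\R^d)$ for a.e. $y\in\R^n$, see \cite[Proposition 5.1]{B1}. If $p<q$, Brasseur \cite[Theorem 1.3]{B1} obtained the opposite conclusion.

\begin{fact}\label{F1}
If $0<p<q\leq\infty$, then some $f\in B_{p,q}^s(\R^N)$ satisfies $f(\cdot,y)\notin B_{p,\infty}^s(\R^d)$ for a.e. $y\in\R^n$.
\end{fact}

The case $N=2$, $p\geq1$ was found independently by Mironescu, Russ and Sire \cite[Proposition 6.11]{MRS}; see also \cite[Example 4.4]{BKP} for directional Nikol'skii classes. The loss is smaller than any power \cite{Jaffard,AMS}. It was measured in \cite[Theorems 1.6 and 1.7]{B1} by means of the spaces $B_{p,q}^{(s,\Psi)}$ of generalized smoothness, and a gap left there was later closed in \cite[Theorems 1.1 and 1.3]{B2}. To our knowledge, the best result available is the following.

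\begin{fact}\label{F2}
Let $0<p<q\leq\infty$, $\frac1\chi=\frac1p-\frac1q$, and let $\Psi$ be slowly varying. If $(\Psi(2^{-j}))_{j\geq0}\in\ell^\chi$, then each $f\in B_{p,q}^s(\R^N)$ satisfies $f(\cdot,y)\in B_{p,p}^{(s,\Psi)}(\R^d)$ for a.e. $y$. Otherwise, some $f\in B_{p,q}^s(\R^N)$ satisfies $f(\cdot,y)\notin B_{p,\infty}^{(s,\Psi)}(\R^d)$ for a.e. $y$.
\end{fact}

These counterexamples are tailored to one direction. One could therefore hope to recover the smoothness by tilting the planes, by bending them, or by giving up some integrability. We determine exactly what can be recovered in these ways.

We call \emph{patch} a $C^\infty$ immersion $\Phi:U\to\R^N$ of an open ball $U\subset\R^d$. Our first result says that tilting and bending alone never help.

\begin{theo}\label{T1}
Let $0<p<q\leq\infty$ and $s>\sigma_p$. There is a real-valued $f\in B_{p,q}^s(\R^N)$, which belongs to $C^{s'}(\R^N)$ for all $0<s'<s$, such that
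$$ f\circ\Phi\notin B_{p,\infty}^s(U)\qquad\text{for every patch }\Phi:U\to\R^N. $$
\end{theo}

There is no exceptional set here, and the patches may be arbitrarily small.

The situation changes when the restrictions are measured in $L^r$ with $r<p$. Then tilting and bending do help, up to a precise limit. Let $\PP_k$ be the space of polynomial maps $\R^d\to\R^n$ of degree at most $k$, with the Lebesgue measure on the coefficients. A patch has \emph{degree at most $k$} if, after a permutation of the coordinates of $\R^N$, its image lies in the graph of some $P\in\PP_k$. Thus $k=0$ corresponds to planes parallel to a coordinate plane, and $k=1$ to all affine planes. By convention, every patch has degree at most $\infty$.

Given $0<r\leq p<\infty$, we define
\begin{equation}\label{kappa}
\nu:=1+\Big\lfloor\frac{d+1}{n}\Big(\frac pr-1\Big)\Big\rfloor,\qquad
\kappa_\infty:=\frac{n\binom{d+\nu}{d+1}}{\frac{d+\nu n}{p}-\frac dr},\qquad
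\kappa_k:=\min\Big\{\kappa_\infty,\binom{d+k}{d}p\Big\}.
\end{equation}
These exponents lie in $[p,\infty)$, and $\kappa_k=\kappa_\infty$ for $k\geq\nu$ (Lemma \ref{L:exp}). We allow all \emph{tame} functions $\Psi$ (Definition \ref{D:tame}), a class which contains those used in \cite{B1,B2}. Our main result is the following dichotomy.

\begin{theo}\label{T2}
Let $0<r\leq p<\infty$, $0<q,u\leq\infty$, $s>\sigma_p$, $k\in\N\cup\{\infty\}$, and let $\Psi$ be tame. Consider the condition
\begin{equation}\label{H}
\big(\Psi(2^{-j})\big)_{j\geq0}\in\ell^\chi,\qquad\text{where}\qquad\frac1\chi=\Big(\frac1{\min\{u,\kappa_k\}}-\frac1q\Big)_+.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{H} holds, then for every $f\in B_{p,q}^s(\R^N)$ and every $\varphi\in C^\infty(\R^d,\R^n)$,
$$ f\big(\cdot,\varphi(\cdot)+P(\cdot)\big)\in B_{r,u,\mathrm{loc}}^{(s,\Psi)}(\R^d)\qquad\text{for a.e. }P\in\PP_k $$
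(for a.e. $P\in\PP_\nu$ if $k=\infty$).
\item[(ii)] If \eqref{H} fails, then there is a real-valued $f\in B_{p,q}^s(\R^N)$, which belongs to $C^{s'}(\R^N)$ for all $0<s'<s$, such that
$$ f\circ\Phi\notin B_{r,u}^{(s,\Psi)}(U)\qquad\text{for every patch }\Phi:U\to\R^N\text{ of degree at most }k. $$
\end{enumerate}
\end{theo}

For $k=\infty$ the alternative reads as follows. Either, for each $f$, every smooth graph becomes good after an arbitrarily small polynomial perturbation, or some $f$ has no good submanifold at all.

When $r=p$, all the $\kappa_k$ equal $p$. For $u\geq p$ we then find the condition of Fact \ref{F2}, whose negative part is thereby extended from almost every parallel plane to every patch. When $r<p$ and $k\geq1$, we have $\kappa_k>p$, and the smoothness is fully preserved in a range of exponents $q>p$.

\begin{cor}\label{C1}
Let $0<r\leq p<\infty$, $0<q\leq\infty$ and $s>\sigma_p$. The following are equivalent.
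\begin{enumerate}
\item[(a)] For each $f\in B_{p,q}^s(\R^N)$, the restriction of $f$ to almost every affine $d$-plane belongs locally to $B_{r,q}^s$.
\item[(b)] For each continuous $f\in B_{p,q}^s(\R^N)$, the restriction of $f$ to some ball of some affine $d$-plane belongs to $B_{r,\infty}^s$.
\item[(c)] $q\leq(d+1)p$ and $\dfrac Np-\dfrac{N-d}{q}\leq\dfrac dr$.
\end{enumerate}
\end{cor}

\begin{ex}
Take $N=2$, $d=1$, $p=2$ and $r=1$. Then $\kappa_0=2$, $\kappa_1=4$ and $\kappa_2=\kappa_\infty=6$. Hence all functions of $B_{2,q}^s(\R^2)$ belong locally to $B_{1,q}^s$ on almost every horizontal line exactly when $q\leq2$, on almost every line exactly when $q\leq4$, and on almost every parabola exactly when $q\leq6$. If $q>6$, there is a continuous function in $B_{2,q}^s(\R^2)$ which belongs to $B_{1,\infty}^s$ on no smooth arc.
\end{ex}

It was also shown in \cite[Theorem 1.5]{B1} that, when $p<q$, the restrictions to almost all parallel planes may violate the $d$-dimensional Sobolev embedding. In the H\"older range, we obtain a version for all patches, with the optimal weight.

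\begin{theo}\label{T3}
Let $0<p<q\leq\infty$, $s>\max\{\sigma_p,d/p\}$ and $\frac1\chi=\frac1p-\frac1q$. Let $\Psi$ be tame, with $(\Psi(2^{-j}))_{j\geq0}\notin\ell^\chi$. There is a continuous $f\in B_{p,q}^s(\R^N)$ such that
$$ f\circ\Phi\notin B_{\infty,\infty}^{(s-d/p,\Psi)}(U)\qquad\text{for every patch }\Phi:U\to\R^N. $$
\end{theo}

For admissible $\Psi$ the hypothesis cannot be weakened: if $(\Psi(2^{-j}))\in\ell^\chi$, then almost every $f(\cdot,y)$ lies in this generalized H\"older space, see \cite[Section 1]{B1}.

\begin{remark}
Let us indicate what the proofs owe to earlier work. Part (i) of Theorem \ref{T2} rests on Gressman's $L^p$-improving inequality for averages over polynomial graphs \cite{G}, which we quote. Reducing a statement about almost every surface to the integrability of a majorant is an idea of Fuglede \cite{Fu}. In part (ii), the use of sets of divergent total measure to sweep a parameter space infinitely often comes from \cite{B1,MRS}, and the sequences of Lemma \ref{L:seq} are essentially those of \cite{B2}. Here the space being swept is a space of jets, and the building blocks live on curved plates of Knapp type, the usual test sets for inequalities like Gressman's. In \cite{B1,B2} blocks of different scales have disjoint supports. Ours overlap, and we separate them by lacunarity, as for Weierstrass functions.
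\end{remark}

Section \ref{S2} fixes the notation, and Section \ref{S3} collects elementary lemmata. Section \ref{S4} contains two estimates, from which Theorem \ref{T2}(i) is derived in Section \ref{S5}. In Section \ref{S6} we construct the counterexamples of Theorems \ref{T2}(ii) and \ref{T3}. Theorem \ref{T1} and Corollary \ref{C1} are deduced in Section \ref{S7}.

\section{Notations and definitions}\label{S2}

We write $\N=\{0,1,\dots\}$ and $D_k:=\binom{d+k}{d}$, which is the number of $\alpha\in\N^d$ with $|\alpha|\leq k$. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of the scale indices and of the points involved, and $a\sim b$ means $a\lesssim b\lesssim a$. An infinite set $J\subset\N\setminus\{0\}$ is \emph{sparse} if the gaps between its consecutive elements tend to infinity.

\subsection{Tame sequences}

\begin{de}\label{D:tame}
A positive sequence $(w_j)_{j\geq0}$ is \emph{tame} if for every $\eps>0$ there is $C_\eps$ such that $w_i\leq C_\eps2^{\eps|i-j|}w_j$ for all $i,j$. A positive function $\Psi$ on $(0,1]$ is \emph{tame} if the sequence $(\Psi(2^{-j}))_{j\geq0}$ is tame.
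\end{de}

A tame sequence satisfies $2^{-\eps j}\lesssim w_j\lesssim2^{\eps j}$ for each $\eps>0$. Tameness is preserved by products, real powers, minima and the relation $\sim$. It passes to the partial sums $S_j=w_0+\dots+w_j$, since $S_j\leq S_{j+m}\leq(1+C_\eps m2^{\eps m})S_j$.

From now on, $w_j:=\Psi(2^{-j})$. Slowly varying functions are tame because $w_{j+1}/w_j\to1$. So are the admissible functions of \cite{B1}, that is, the monotone ones with $w_{2j}\sim w_j$, because then $w_i/w_j\lesssim(1+|i-j|)^C$.

\subsection{Besov spaces of generalized smoothness}

Let $U$ be an open ball in a Euclidean space, or the whole space. For an integer $M\geq1$ and $0<r\leq\infty$, set
$$ \Delta_h^Mg(x):=\sum_{m=0}^M(-1)^{M-m}\binom Mmg(x+mh),\qquad
\omega_M(g,t;U)_r:=\sup_{|h|\leq t}\|\Delta_h^Mg\|_{L^r(U\cap(U-Mh))}. $$

\begin{de}
Let $0<s<M$, $0<r,u\leq\infty$, and let $\Psi$ be tame. The space $B_{r,u}^{(s,\Psi)}(U)$ consists of the measurable functions $g$ for which
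$$ \|g\|_{B_{r,u}^{(s,\Psi)}(U)}:=\|g\|_{L^r(U)}+\Big\|\big(2^{js}w_j\,\omega_M(g,2^{-j};U)_r\big)_{j\geq0}\Big\|_{\ell^u}<\infty. $$
We write $B_{r,u}^s$ when $\Psi\equiv1$, and $C^s:=B_{\infty,\infty}^s$. The subscript ``loc'' means membership on every ball.
\end{de}

This is the dyadic form of the definition in \cite{B1,B2}. We fix an integer $M>s$; our proofs work for every choice. For the restrictions we use this definition for all $s>0$, even if $s\leq d(\frac1r-1)$.

Since $s>\sigma_p$, the space $B_{p,q}^s(\R^N)$ is the usual Fourier-analytic one, see \cite[Theorem 2.5.12]{T83} and \cite[Section 9.2]{T06}. Thus each $f\in B_{p,q}^s(\R^N)$ has a decomposition
\begin{equation}\label{LP}
f=\sum_{i\geq0}f_i,\qquad\operatorname{supp}\widehat{f_i}\subset\{|\xi|\leq2^{i+1}\},\qquad\big\|(2^{is}\|f_i\|_{L^p})_i\big\|_{\ell^q}\lesssim\|f\|_{B_{p,q}^s}.
\end{equation}
The series converges absolutely in $L^{\max\{1,p\}}$, hence almost everywhere. For fixed $R>0$, Peetre's maximal inequality \cite[Sections 1.3.1 and 1.4.1]{T83} gives
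\begin{equation}\label{Peetre}
\|f_i^*\|_{L^p}\lesssim\|f_i\|_{L^p},\qquad\text{where}\quad f_i^*(z):=\max_{|\alpha|\leq M}\ \sup_{|z'-z|\leq R2^{-i}}2^{-i|\alpha|}|\partial^\alpha f_i(z')|.
\end{equation}

\section{Preliminaries}\label{S3}

\subsection{The critical exponents}

For $i\in\N$, let $a_i:=1+\frac{in}{d+1}$. The integer $\nu$ in \eqref{kappa} is characterized by $a_{\nu-1}\leq p/r<a_\nu$, and
\begin{equation}\label{defF}
\kappa_\infty=p\,F(p/r),\qquad\text{where}\quad F(a):=\frac{n\binom{d+\nu}{d+1}}{d+\nu n-da}.
\end{equation}

\begin{lemma}\label{L:exp}
The function $F$ is positive and increasing on $[a_{\nu-1},a_\nu]$, with $F(a_{\nu-1})=D_{\nu-1}$ and $F(a_\nu)=D_\nu$. Consequently, $\kappa_k=D_kp$ for $k<\nu$ and $\kappa_k=\kappa_\infty$ for $k\geq\nu$.
\end{lemma}

\begin{proof}
The denominator of $F$ is decreasing. It equals $\frac{n(d+\nu)}{d+1}$ at $a_{\nu-1}$ and $\frac{n\nu}{d+1}$ at $a_\nu$. It remains to note that $\binom{d+\nu}{d+1}=\frac{d+\nu}{d+1}D_{\nu-1}=\frac{\nu}{d+1}D_\nu$.
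\end{proof}

\subsection{Three lemmata on sequences}

\begin{lemma}\label{L:conv}
Let $0<s<M$, $\mu>0$ and $0<q\leq\infty$. For a nonnegative sequence $c$, set
$$ \widetilde c_j:=2^{js}\Big(\sum_{i\geq0}\big(2^{-is}c_i\min\{1,2^{(i-j)M}\}\big)^\mu\Big)^{1/\mu}. $$
Then $\|\widetilde c\,\|_{\ell^q}\lesssim\|c\|_{\ell^q}$.
\end{lemma}

\begin{proof}
With $\lambda=\min\{s,M-s\}$, we have $\widetilde c_j^{\,\mu}\leq\sum_i2^{-\lambda\mu|i-j|}c_i^\mu$. Convolution with a geometrically decaying sequence is bounded on $\ell^{q/\mu}$, by Young's inequality if $q\geq\mu$ and by subadditivity otherwise.
\end{proof}

\begin{lemma}\label{L:seq}
Let $0<v<q\leq\infty$, $\frac1\chi=\frac1v-\frac1q$, and let $w\notin\ell^\chi$ be tame. There are tame sequences $c\in\ell^q$ and $\gamma$ such that
$$ 0<\gamma_j\leq1,\qquad\sum_j\gamma_j=\infty,\qquad\Gamma_j:=w_jc_j\gamma_j^{-1/v}\to\infty. $$
In particular, $\sum_j(w_jc_j)^v=\infty$.
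\end{lemma}

\begin{proof}
The sequence $\bar w_j=\min\{1,w_j\}$ is tame and is not in $\ell^\chi$. Set
$$ S_j=\sum_{i\leq j}\bar w_i^\chi,\qquad\gamma_j=\frac{\bar w_j^\chi}{S_j},\qquad c_j=\bar w_j^{-1}\gamma_j^{1/v}S_j^{\frac1{2\chi}}=\bar w_j^{\chi/q}S_j^{-\frac1q-\frac1{2\chi}}. $$
These sequences are tame, and $\Gamma_j\geq S_j^{1/(2\chi)}\to\infty$. By the Abel--Dini theorem, $\sum_j\bar w_j^\chi S_j^{-b}$ diverges for $b=1$ and converges for $b>1$. This gives $\sum\gamma_j=\infty$, and $c\in\ell^q$ if $q<\infty$. If $q=\infty$, then $c_j=S_j^{-1/(2\chi)}$ is bounded.
\end{proof}

\begin{lemma}\label{L:split}
Let $\gamma_j\geq0$ with $\sum\gamma_j=\infty$, and let $L_1,L_2,\ldots\geq1$. There are disjoint finite sets $J_1,J_2,\ldots\subset\N$, with sparse union, such that $\min J_m\geq L_m$ and $\sum_{j\in J_m}\gamma_j\geq L_m$ for all $m$.
\end{lemma}

\begin{proof}
At step $m$, pick a residue class modulo $m$ along which the series diverges. Take for $J_m$ a sufficiently long finite part of this class, starting beyond $L_m$ and, if $m>1$, beyond $m+\max J_{m-1}$.
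\end{proof}

\subsection{A covering lemma}

Let $e_1,\dots,e_D$ be positive integers with sum $E$. For $t\in2^{-\N}=\{1,\frac12,\frac14,\dots\}$, a \emph{$t$-box} is a set $\prod_{i=1}^D[m_it^{e_i},(m_i+1)t^{e_i})$ with $m_i\in\Z$. Its volume is $t^E$.

\begin{lemma}\label{L:cover}
Let $K\geq1$ be an integer and let $(t_j)$ be a finite family in $2^{-\N}$ with $\sum_jt_j^E\geq(2K)^D$. Then one can choose a $t_j$-box $R_j\subset[-K,K)^D$ for each $j$ so that the $R_j$ cover $[-K,K)^D$.
\end{lemma}

\begin{proof}
The cube is a union of $1$-boxes, and a $t$-box is a union of $t'$-boxes whenever $t'\leq t$. Treat the indices in order of nonincreasing $t_j$. When $j$ is reached, the part of the cube not yet covered is a union of $t_j$-boxes. If it is nonempty, let $R_j$ be one of them; otherwise let $R_j$ be any $t_j$-box in the cube. If the cube were not covered at the end, the $R_j$ would be disjoint and would miss a whole box, contradicting the assumption on their volumes.
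\end{proof}

\section{General estimates}\label{S4}

In this section $k$ is finite. We fix a ball $U\subset\R^d$, a compact set $\KK\subset\PP_k$ and $\varphi\in C^\infty(\R^d,\R^n)$, on which the constants may depend. We write
$$ \Phi_P(x):=(x,\varphi(x)+P(x)). $$

\subsection{Averages over polynomial graphs}

We use the following result from \cite{G}, where the operator is denoted by $T_{n,n',d}$, the triple $(n,n',d)$ being our $(d,n,i)$.

\begin{theo}[Gressman]\label{T:G}
For every $i\geq1$ and every Borel function $H\geq0$ on $\R^d\times\R^n$,
$$ \bigg(\int_{\PP_i}\Big(\int_{\R^d}H(x,P(x))\dd x\Big)^{D_ia_i}\dd P\bigg)^{\frac1{D_ia_i}}\leq C_{d,n,i}\,\|H\|_{L^{a_i}(\R^N)},\qquad a_i=1+\frac{in}{d+1}. $$
\end{theo}

The inequality also holds for $i=0$, by Fubini's theorem. For $i=1$ it is a form of the $d$-plane transform inequality of Oberlin--Stein, Drury and Christ, see \cite{Christ}.

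\begin{lemma}\label{L:av}
Let $0<r\leq p<\infty$. For every Borel function $G\geq0$ on $\R^N$,
$$ \Big(\int_\KK\|G\circ\Phi_P\|_{L^r(U)}^{\kappa_k}\dd P\Big)^{1/\kappa_k}\lesssim\|G\|_{L^p(\R^N)}. $$
\end{lemma}

\begin{proof}
Set $a=p/r$ and $\mathcal TH(P)=\int_UH(x,P(x))\dd x$. The function $H(x,y)=G(x,y+\varphi(x))^r$ satisfies $\|H\|_{L^a}=\|G\|_{L^p}^r$. It therefore suffices to prove that $\mathcal T$ maps $L^a(\R^N)$ boundedly into $L^{\kappa_k/r}(\KK)$.

Let $0\leq i\leq k$. Write $P=P'+P''$, where $P'\in\PP_i$ and $P''$ collects the monomials of higher degree. Apply Theorem \ref{T:G} to $|H(x,y+P''(x))|$, and integrate over $P''$ in a bounded set. This shows that
\begin{equation}\label{vertex}
\mathcal T:L^{a_i}(\R^N)\to L^{D_ia_i}(\KK)\qquad\text{for }0\leq i\leq k.
\end{equation}

If $k<\nu$, then $a\geq a_k$. Riesz--Thorin interpolation between \eqref{vertex} with $i=k$ and the trivial bound $L^\infty\to L^\infty$ gives the target exponent $D_ka=\kappa_k/r$.

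If $k\geq\nu$, we interpolate between $i=\nu-1$ and $i=\nu$. By \eqref{defF}, $1/(aF(a))$ is an affine function of $1/a$. By Lemma \ref{L:exp}, $a_iF(a_i)=D_ia_i$ for these two values of $i$. The target exponent is thus $aF(a)=\kappa_k/r$.
\end{proof}

\subsection{A majorant for the differences}

\begin{lemma}\label{L:maj}
Let $f\in B_{p,q}^s(\R^N)$ and $0<r<\infty$. There are Borel functions $G_j\geq0$ on $\R^N$ such that
\begin{equation}\label{Gnorm}
\big\|(2^{js}\|G_j\|_{L^p})_{j\geq0}\big\|_{\ell^q}\lesssim\|f\|_{B_{p,q}^s(\R^N)}
\end{equation}
and, for a.e. $P\in\KK$ and all $j\geq0$,
$$ \|f\circ\Phi_P\|_{L^r(U)}\leq\|G_0\circ\Phi_P\|_{L^r(U)},\qquad\omega_M(f\circ\Phi_P,2^{-j};U)_r\lesssim\|G_j\circ\Phi_P\|_{L^r(U)}. $$
\end{lemma}

\begin{proof}
The derivatives of $\Phi_P$ up to order $M$ are bounded on $U$, uniformly in $P\in\KK$. Let $L$ be a common Lipschitz constant. Take $R=ML$ in \eqref{Peetre}, and set
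$$ G_j:=\sum_{i\geq0}\min\{1,2^{(i-j)M}\}f_i^*. $$
Then \eqref{Gnorm} follows from \eqref{LP}, \eqref{Peetre} and Lemma \ref{L:conv} with $\mu=\min\{1,p\}$.

If $Z\subset\R^N$ is a null set, then $\Phi_P^{-1}(Z)$ is null for a.e. $P$, by Fubini's theorem in the constant coefficient of $P$. Hence, for any representative of $f$ and a.e. $P$, we have $f\circ\Phi_P=\sum_if_i\circ\Phi_P$ a.e. in $U$. The bound on the $L^r$ quasi-norm follows.

Let $|h|\leq2^{-j}$ and $x,x+Mh\in U$. If $i\leq j$, then $\Phi_P$ maps the segment $[x,x+Mh]$ into the closed ball of radius $R2^{-i}$ about $\Phi_P(x)$. By the chain rule,
$$ |\Delta_h^M(f_i\circ\Phi_P)(x)|\lesssim|h|^M\sup_{[x,x+Mh]}|\nabla^M(f_i\circ\Phi_P)|\lesssim2^{(i-j)M}f_i^*(\Phi_P(x)). $$
If $i>j$, we bound the terms of the difference separately, using $|f_i|\leq f_i^*$. Summing over $i$, we get for a.e. such $x$
$$ |\Delta_h^M(f\circ\Phi_P)(x)|\lesssim\sum_{m=0}^MG_j(\Phi_P(x+mh)). $$
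All the points $x+mh$ lie in $U$, so taking $L^r$ quasi-norms finishes the proof.
\end{proof}

\section{The summable case}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Since $\kappa_\infty=\kappa_\nu$, we may assume that $k$ is finite. Let $U$ and $\KK$ be as in Section \ref{S4}, let $v=\min\{u,\kappa_k\}<\infty$, and set
$$ W(P):=\Big(\sum_{j\geq0}\big(2^{js}w_j\|G_j\circ\Phi_P\|_{L^r(U)}\big)^v\Big)^{1/v}. $$
As $v\leq u$, Lemma \ref{L:maj} gives $\|f\circ\Phi_P\|_{B_{r,u}^{(s,\Psi)}(U)}\lesssim W(P)$ for a.e. $P\in\KK$. As $v\leq\kappa_k$ and $\KK$ has finite measure, Lemma \ref{L:av} gives
$$ \int_\KK W(P)^v\dd P\lesssim\sum_{j\geq0}\big(w_j2^{js}\|G_j\|_{L^p}\big)^v\lesssim\|w\|_{\ell^\chi}^v\|f\|_{B_{p,q}^s(\R^N)}^v. $$
In the last step we used \eqref{Gnorm}, with H\"older's inequality if $v<q$ and the inclusion $\ell^q\subset\ell^v$ otherwise. Thus $W$ is finite a.e. in $\KK$. We conclude by exhausting $\R^d$ and $\PP_k$ with countably many sets $U$ and $\KK$.
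\end{proof}

\section{The non-summable case}\label{S6}

All our counterexamples have the same form. We first estimate functions of this form from above and from below, and then choose their parameters.

\subsection{The building blocks}\label{S61}

The construction depends on the following \emph{sizes}: an integer $k_0\geq0$, a number $\sigma\in(0,s]$, tame sequences $(A_j)$ and $(\delta_j)$ with $\delta_j\leq1$, and numbers $\rho_j\in(0,1]$ with $2^j\rho_j\to\infty$.

It also depends on a \emph{placement}. This consists of a sparse set $J$ and, for each $j\in J$, a permutation $\pi_j$ of the coordinates of $\R^N$, a point $\bar x_j\in\R^d$, and a polynomial $Q_j\in\PP_{k_0}$. We require the scalar coefficients of $Q_j$, in powers of $x-\bar x_j$, to have modulus at most $j$.

Let $\theta\in C^\infty(\R,[0,1])$ equal $1$ on $[-1,1]$ and vanish outside $[-2,2]$, and let $\Lambda:=nD_{k_0}+1$. For $j\in J$ and $z\in\R^N$, write $\pi_jz=(x,y)$ with $x=(x_1,\dots,x_d)$, and set
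$$ \eta_j(z):=\theta\Big(\frac{|x-\bar x_j|}{\rho_j}\Big)\,\theta\Big(\frac{|y-Q_j(x)|}{\Lambda\delta_j}\Big),\qquad b_j(z):=A_j2^{-j\sigma}\eta_j(z)\cos(2^jx_1). $$
Finally, let
\begin{equation}\label{deff}
f:=\sum_{j\in J}b_j.
\end{equation}
The series converges uniformly because $(A_j)$ is tame.

\begin{lemma}\label{L:up}
We have $\|\partial^\alpha b_j\|_{L^\infty}\leq C_\alpha A_j2^{j(|\alpha|-\sigma)}$ for all $\alpha\in\N^N$, and $f\in C^{s'}(\R^N)$ for $0<s'<\sigma$. Moreover, $f\in B_{p,q}^s(\R^N)$ provided that
\begin{equation}\label{cost}
(\beta_j)_{j\in J}\in\ell^q,\qquad\text{where}\quad\beta_j:=A_j2^{j(s-\sigma)}(\rho_j^d\delta_j^n)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
For $|x-\bar x_j|\leq M+2$, all derivatives of $Q_j$ are $O(j)$. Also $1/\rho_j\lesssim2^j$ and, by tameness, $j/\delta_j\lesssim2^j$. The chain rule gives $|\partial^\alpha\eta_j|\leq C_\alpha2^{j|\alpha|}$, whence the bound on $\partial^\alpha b_j$.

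A point within distance $M2^{-j}$ of the support of $b_j$ satisfies $|x-\bar x_j|\lesssim\rho_j$ and $|y-Q_j(x)|\lesssim\delta_j+j2^{-j}\lesssim\delta_j$. The set of such points has measure $\lesssim\rho_j^d\delta_j^n$. Therefore, for $i\in J$ and $j\geq0$,
$$ \|b_i\|_{L^p}\lesssim2^{-is}\beta_i,\qquad\omega_M(b_i,2^{-j};\R^N)_p\lesssim2^{-is}\beta_i\min\{1,2^{(i-j)M}\}. $$
Lemma \ref{L:conv} with $\mu=\min\{1,p\}$ shows that \eqref{cost} implies $f\in B_{p,q}^s(\R^N)$. The same argument with $(s',\infty,\infty)$ in place of $(s,p,q)$ gives $f\in C^{s'}(\R^N)$, since $A_j2^{j(s'-\sigma)}$ is bounded.
\end{proof}

\subsection{A lower bound on patches}

Let $\pi$ be a permutation of the coordinates. We say that a patch $\Phi:U\to\R^N$ is \emph{$\pi$-adapted} if it extends smoothly to a neighborhood of $\overline U$ and
\begin{itemize}
\item $\pi\Phi=(X,\varphi\circ X)$, where $X$ is a diffeomorphism of $U$ onto an open subset of $\R^d$ and $\varphi$ is smooth on $X(U)$;
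\item there are $\tau\in\R^d$ with $|\tau|\leq1$ and $\vartheta_0>0$ such that $\vartheta_0\leq\tau\cdot\nabla X_1\leq1$ on $U$.
\end{itemize}
By the inverse function theorem, every patch is $\pi$-adapted on a smaller ball for some $\pi$. If its degree is at most $k<\infty$, we can also require $\varphi\in\PP_k$: indeed, if $(X,P\circ X)$ is an immersion, then $X$ is a local diffeomorphism. Shrinking $U$ only decreases $\omega_M(\,\cdot\,,t;U)_r$, so it suffices to prove lower bounds for adapted patches.

\begin{lemma}\label{L:low}
Let $f$ be given by \eqref{deff}, let $\Phi:U\to\R^N$ be $\pi$-adapted, and let $\eps>0$ and $0<r\leq\infty$. There are $c_0>0$ and $j_0$ with the following property. If $j\in J$, $j\geq j_0$, $\pi_j=\pi$, and $\eta_j\circ\Phi=1$ on a ball $B\subset U$ of radius $\eps\rho_j$, then
$$ \omega_M(f\circ\Phi,2^{-j};U)_r\geq c_0\,A_j2^{-j\sigma}\rho_j^{d/r}. $$
\end{lemma}

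\begin{proof}
Let $h=2^{-j}\tau$. Below, $o(1)$ denotes quantities which tend to $0$ as $j\to\infty$ in $J$, uniformly in the point considered.

\smallskip
\noindent\emph{Step 1: the other scales.} Let $\lambda=\min\{\sigma,M-\sigma\}$. By Lemma \ref{L:up}, the chain rule and the tameness of $(A_i)$, we have on $U\cap(U-Mh)$
\begin{align*}
\sum_{i\in J\setminus\{j\}}|\Delta_h^M(b_i\circ\Phi)|&\lesssim\sum_{i\in J\setminus\{j\}}A_i2^{-i\sigma}\min\{1,2^{(i-j)M}\}\\
&\lesssim A_j2^{-j\sigma}\sum_{i\in J\setminus\{j\}}2^{-\lambda|i-j|/2}=A_j2^{-j\sigma}\,o(1).
\end{align*}
The last equality holds because $J$ is sparse.

\smallskip
\noindent\emph{Step 2: the scale $j$.} Let $B'$ be the ball concentric with $B$ of half its radius, and let $\xi\in B'$. Since $2^j\rho_j\to\infty$, for large $j$ the points $\xi+mh$, $0\leq m\leq M+1$, lie in $B$. On this ball, $b_j\circ\Phi=A_j2^{-j\sigma}\cos(2^jX_1)$. Set
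$$ \vartheta=\tau\cdot\nabla X_1(\xi)\in[\vartheta_0,1],\qquad\zeta=\mathrm e^{\mathrm i2^jX_1(\xi)}(\mathrm e^{\mathrm i\vartheta}-1)^M. $$
By uniform continuity of $\nabla X_1$, we have $2^jX_1(\xi+mh)=2^jX_1(\xi)+m\vartheta+o(1)$. Together with Step 1, this shows that $g:=A_j^{-1}2^{j\sigma}\Delta_h^M(f\circ\Phi)$ satisfies
$$ g(\xi)=\operatorname{Re}\zeta+o(1),\qquad g(\xi+h)=\operatorname{Re}(\zeta\mathrm e^{\mathrm i\vartheta})+o(1). $$
The identity $\zeta\sin\vartheta=\mathrm i\,\mathrm e^{-\mathrm i\vartheta}\operatorname{Re}\zeta-\mathrm i\operatorname{Re}(\zeta\mathrm e^{\mathrm i\vartheta})$ then yields
$$ |g(\xi)|+|g(\xi+h)|\geq|\mathrm e^{\mathrm i\vartheta_0}-1|^M\sin\vartheta_0-o(1)\qquad\text{for all }\xi\in B'. $$
Both $B'$ and $B'+h$ lie in $U\cap(U-Mh)$. Taking the $L^r(B')$ quasi-norm proves the lemma.
\end{proof}

\subsection{Catching every patch}

We now place the blocks so that each patch runs through infinitely many of them.

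\begin{prop}\label{P:catch}
Let sizes be given as in Subsection \ref{S61}. Suppose that there are $t_j\in2^{-\N}$ and positive integers $e_\alpha$, for $\alpha\in\N^d$ with $|\alpha|\leq k_0$, such that
\begin{equation}\label{shape}
t_j^{e_\alpha}\rho_j^{|\alpha|}=\delta_j\quad\text{for all }j,\alpha,\qquad\sum_jt_j^E=\infty,\quad\text{where }E:=n\sum_{|\alpha|\leq k_0}e_\alpha.
\end{equation}
Then there is a placement for which the function \eqref{deff} satisfies
\begin{equation}\label{limsup}
\limsup_{j\to\infty}\frac{2^{j\sigma}\,\omega_M(f\circ\Phi,2^{-j};U)_r}{A_j\rho_j^{d/r}}>0\qquad(0<r\leq\infty)
\end{equation}
for every patch $\Phi:U\to\R^N$ of degree at most $k_0$. If moreover $\rho_j^{k_0+1}\leq\delta_j$ for all $j$, then \eqref{limsup} holds for every patch.
\end{prop}

\begin{proof}
\emph{Step 1: the placement.} Let $D=nD_{k_0}$. There are countably many triples $(\pi,\bar x,K)$ made of a permutation, a point of $\Q^d$ and a positive integer. List them as $(\pi^m,\bar x^m,K^m)_{m\geq1}$ so that each occurs infinitely often. Apply Lemma \ref{L:split} to $(t_j^E)$ with $L_m=(2K^m)^D$, and let $J=\bigcup_mJ_m$.

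Fix $m$, and identify $\PP_{k_0}$ with $\R^D$ through the coefficients in powers of $x-\bar x^m$. Assign the exponent $e_\alpha$ to the $n$ coordinates of index $\alpha$. Lemma \ref{L:cover} provides $t_j$-boxes $R_j\subset[-K^m,K^m)^D$, $j\in J_m$, which cover this cube. For $j\in J_m$, set $\pi_j=\pi^m$ and $\bar x_j=\bar x^m$, and choose any $Q_j\in R_j$. Its coefficients are bounded by $K^m\leq j$, so this is a placement. By \eqref{shape}, every $T\in R_j$ satisfies
\begin{equation}\label{close}
|T(x)-Q_j(x)|\leq\sum_{|\alpha|\leq k_0}n\,t_j^{e_\alpha}\rho_j^{|\alpha|}=(\Lambda-1)\delta_j\qquad\text{for }|x-\bar x_j|\leq\rho_j.
\end{equation}

\smallskip
\noindent\emph{Step 2: proof of \eqref{limsup}.} We may assume that $\Phi$ is $\pi$-adapted, with $\pi\Phi=(X,\varphi\circ X)$, and that either $\varphi\in\PP_{k_0}$ or $\rho_j^{k_0+1}\leq\delta_j$ for all $j$. Since $X(U)$ is open, there is $\bar\xi\in U$ with $\bar x:=X(\bar\xi)\in\Q^d$. Let $T$ be the Taylor polynomial of $\varphi$ of order $k_0$ at $\bar x$.

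There is $\eps>0$, independent of $j$, such that $B_j:=B(\bar\xi,\eps\rho_j)\subset U$ and
\begin{equation}\label{taylor}
|X-\bar x|\leq\rho_j,\qquad|\varphi\circ X-T\circ X|\leq\delta_j\qquad\text{on }B_j.
\end{equation}
Indeed, the first bound holds for small $\eps$ because $X$ is Lipschitz. The second is trivial if $\varphi\in\PP_{k_0}$. Otherwise, Taylor's formula bounds its left-hand side by $C(\eps\rho_j)^{k_0+1}\leq C\eps^{k_0+1}\delta_j$.

Choose an integer $K$ larger than the moduli of the coefficients of $T$ at $\bar x$. For each of the infinitely many $m$ with $(\pi^m,\bar x^m,K^m)=(\pi,\bar x,K)$, there is $j\in J_m$ with $T\in R_j$. For this $j$, \eqref{close} and \eqref{taylor} give $\eta_j\circ\Phi=1$ on $B_j$. Lemma \ref{L:low} now yields \eqref{limsup}.
\end{proof}

\subsection{Choice of the sizes}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $v=\min\{u,\kappa_k\}$. We take $\sigma=s$ throughout, so the H\"older regularity of $f$ follows from Lemma \ref{L:up}.

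\smallskip
\noindent\emph{Step 1: case $v=\kappa_k<q$.} Let $c$, $\gamma$ and $\Gamma$ be given by Lemma \ref{L:seq}. We choose the sizes according to the following table, in which $t_j$ is the largest element of $2^{-\N}$ with $t_j^E\leq\gamma_j$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & k_0 & e_\alpha & E & \rho_j & \delta_j\\ \hline
k<\nu & k & 1 & nD_k & 1 & t_j\\
k\geq\nu & \nu-1 & \nu-|\alpha| & n\binom{d+\nu}{d+1} & t_j & t_j^\nu
\end{array}
$$
The value of $E$ in the second row comes from
$$ \sum_{|\alpha|<\nu}(\nu-|\alpha|)=D_0+\dots+D_{\nu-1}=\binom{d+\nu}{d+1}. $$
Since $t_j^E\sim\gamma_j$, the sequence $(t_j)$ is tame, $2^j\rho_j\to\infty$, and \eqref{shape} holds. By \eqref{kappa} and Lemma \ref{L:exp}, $E/\kappa_k$ equals $\frac np$ in the first row and $\frac{d+\nu n}{p}-\frac dr$ in the second. Thus, in both rows,
\begin{equation}\label{gain}
\rho_j^{d/r}(\rho_j^d\delta_j^n)^{-1/p}=t_j^{-E/\kappa_k}\geq\gamma_j^{-1/v}.
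\end{equation}

Set $A_j=c_j(\rho_j^d\delta_j^n)^{-1/p}$, which is tame, and let $f$ be given by Proposition \ref{P:catch}. Then $\beta_j=c_j$, so $f\in B_{p,q}^s(\R^N)$ by Lemma \ref{L:up}. Estimate \eqref{limsup} holds for every patch of degree at most $k$, because $k_0=k$ in the first row and $\rho_j^{k_0+1}=\delta_j$ in the second. By \eqref{gain}, $w_jA_j\rho_j^{d/r}\geq\Gamma_j\to\infty$. Hence
$$ \sup_{j\geq0}\,2^{js}w_j\,\omega_M(f\circ\Phi,2^{-j};U)_r=\infty, $$
and a fortiori $f\circ\Phi\notin B_{r,u}^{(s,\Psi)}(U)$.

\smallskip
\noindent\emph{Step 2: the remaining cases.} Now either $v=u<q$, or $q\leq v$. List the triples $(\pi,\bar x,\bar y)$, with $\pi$ a permutation and $(\bar x,\bar y)\in\Q^d\times\Q^n$, as $(\pi^m,\bar x^m,\bar y^m)_{m\geq1}$, each occurring infinitely often. Let $L_m=1+|\bar y^m|$. We claim that there are a tame sequence $c$ and disjoint finite sets $J_m$, with sparse union $J$ and $\min J_m\geq L_m$, such that
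\begin{equation}\label{claim}
(c_j)_{j\in J}\in\ell^q,\qquad(w_jc_j)_{j\in J'}\notin\ell^u\quad\text{for every union $J'$ of infinitely many }J_m.
\end{equation}
If $v=u<q$, take $c$ from Lemma \ref{L:seq} and apply Lemma \ref{L:split} to $((w_jc_j)^u)$. If $q\leq v$, then $\chi=\infty$, so $w$ is unbounded. In that case take $c_j=w_j^{-1/2}$ and $J_m=\{j_m\}$, where $j_m\geq L_m$, $j_{m+1}\geq j_m+m$ and $w_{j_m}\geq4^m$. This proves the claim.

Let $k_0=0$, $\rho_j=\delta_j=1$ and $A_j=c_j$. For $j\in J_m$, set $\pi_j=\pi^m$, $\bar x_j=\bar x^m$ and $Q_j\equiv\bar y^m$. By Lemma \ref{L:up}, $f\in B_{p,q}^s(\R^N)$. Given a $\pi$-adapted patch $\Phi$, choose a rational point $(\bar x,\bar y)$ at distance less than $1$ from $\pi\Phi(U)$. Let $J'$ be the union of the sets $J_m$ attached to $(\pi,\bar x,\bar y)$. There is a ball in $U$ on which $\eta_j\circ\Phi=1$ for all $j\in J'$. By Lemma \ref{L:low},
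$$ 2^{js}w_j\,\omega_M(f\circ\Phi,2^{-j};U)_r\gtrsim w_jc_j\qquad\text{for all large }j\in J'. $$
In view of \eqref{claim}, $f\circ\Phi\notin B_{r,u}^{(s,\Psi)}(U)$.
\end{proof}

\begin{remark}\label{R:reg}
The proof uses derivatives of $\Phi$ only up to order $M$ in Lemma \ref{L:low}, and up to order $\nu$ in \eqref{taylor}. The conclusion therefore holds for immersions of class $C^{\max\{M,\nu\}}$. In particular, if $r=p$ and $s<M=1$, it holds for $C^1$ immersions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{L:seq} with $v=p$, and let $t_j$ be the largest element of $2^{-\N}$ with $t_j^n\leq\gamma_j$. Take $k_0=0$, $e_0=1$, $\sigma=s-d/p$, and
$$ \delta_j=t_j,\qquad\rho_j=\min\big\{t_j,\,2^{-j}\Gamma_j^{p/(2d)}\big\},\qquad A_j=c_j\gamma_j^{-1/p}\Gamma_j^{-1/2}. $$
The sequences $(A_j)$ and $(\delta_j)$ are tame, $2^j\rho_j\to\infty$, $\rho_j\leq\delta_j$, and \eqref{shape} holds with $E=n$. Let $f$ be given by Proposition \ref{P:catch}. Since
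$$ \beta_j=A_j(2^j\rho_j)^{d/p}t_j^{n/p}\leq A_j\Gamma_j^{1/2}\gamma_j^{1/p}=c_j, $$
Lemma \ref{L:up} shows that $f$ is a continuous element of $B_{p,q}^s(\R^N)$. Finally, $w_jA_j=\Gamma_j^{1/2}\to\infty$. So \eqref{limsup} with $r=\infty$ gives $f\circ\Phi\notin B_{\infty,\infty}^{(\sigma,\Psi)}(U)$ for every patch.
\end{proof}

\section{Characterization of restrictions without loss of smoothness}\label{S7}

We now take $\Psi\equiv1$. If $u\geq q$, condition \eqref{H} then holds if and only if
\begin{equation}\label{noloss}
q\leq\kappa_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
For $r=p$ we have $\nu=1$ and $\kappa_\infty=p<q$. Thus \eqref{noloss} fails, and Theorem \ref{T2}(ii) applies with $k=u=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We first check that (c) is equivalent to $q\leq\kappa_1$. If $\nu=1$, then
$$ \kappa_1=\frac{n}{\frac Np-\frac dr}\leq(d+1)p $$
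by Lemma \ref{L:exp}. So $q\leq\kappa_1$ is the second inequality in (c), and it implies the first. If $\nu\geq2$, then $\kappa_1=(d+1)p$ and $p/r\geq a_1$. So $q\leq\kappa_1$ is the first inequality in (c), and it implies the second:
$$ \frac Np-\frac nq\leq\frac1p\Big(N-\frac n{d+1}\Big)=\frac{da_1}{p}\leq\frac dr. $$

The graphs of the maps $P\in\PP_1$ form a chart of full measure in the manifold of affine $d$-planes, and the invariant measure has a positive density in this chart. Hence (c) implies (a), by Theorem \ref{T2}(i) with $k=1$, $u=q$ and $\varphi=0$. Clearly (a) implies (b). Finally, an affine parametrization of a ball in a $d$-plane is a patch of degree at most $1$. If (c) fails, Theorem \ref{T2}(ii) with $k=1$ and $u=\infty$ therefore shows that (b) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} {\sc J.-M. Aubry, D. Maman, S. Seuret}:
Local behavior of traces of Besov functions: prevalent results.
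{\em J. Funct. Anal.}, 264(3), pp.631--660, (2013).

\bibitem{BKP} {\sc V. I. Bogachev, E. D. Kosov, S. N. Popova}:
A new approach to Nikolskii--Besov classes.
arXiv:1707.06477, (2017).

\bibitem{B1} {\sc J. Brasseur}:
On restrictions of Besov functions.
arXiv:1706.04462, (2017).

\bibitem{B2} {\sc J. Brasseur}:
How smooth are restrictions of Besov functions?
arXiv:2509.07420, (2025).

\bibitem{Christ} {\sc M. Christ}:
Estimates for the $k$-plane transform.
{\em Indiana Univ. Math. J.}, 33, pp.891--910, (1984).

\bibitem{Fu} {\sc B. Fuglede}:
Extremal length and functional completion.
{\em Acta Math.}, 98, pp.171--219, (1957).

\bibitem{G} {\sc P. T. Gressman}:
Sharp $L^p$--$L^q$ estimates for generalized $k$-plane transforms.
{\em Adv. Math.}, 214, pp.344--365, (2007). arXiv:math/0701114.

\bibitem{Jaffard} {\sc S. Jaffard}:
Th\'eor\`emes de trace et ``dimensions n\'egatives''.
{\em C. R. Acad. Sci. Paris}, 320(4), pp.409--413, (1995).

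\bibitem{MRS} {\sc P. Mironescu, E. Russ, Y. Sire}:
Lifting in Besov spaces.
arXiv:1705.04271, (2017).

\bibitem{T83} {\sc H. Triebel}:
Theory of Function Spaces.
{\em Birkh\"auser}, (1983).

\bibitem{T06} {\sc H. Triebel}:
Theory of Function Spaces III.
{\em Birkh\"auser}, (2006).

\end{thebibliography}
\end{document}
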